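\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\qandq}{\quad\text{and}\quad}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem*{notation}{\textbf{Notation}}

\title{Total domination on simply connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a diffeomorphism of the 3-sphere with a dominated splitting into
three line bundles. More generally, we show that dominated splittings into line
bundles occur on closed simply connected manifolds exactly in dimension three
and in dimensions five and higher.
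\end{abstract}

\maketitle

\section{Introduction}

An invariant splitting of the tangent bundle can restrict the topology of the
manifold on which a diffeomorphism acts. Finding these restrictions is a basic
problem in the study of robust dynamics; see the survey \cite{Pot}.

A diffeomorphism $f$ of a closed manifold $M$ has a \emph{dominated splitting}
\[
    TM=E_1\oplus\cdots\oplus E_r,\qquad r\ge2,
\]
if the $E_i$ are non-zero continuous invariant subbundles and there is $N\ge1$
such that
\[
    \|Df^Nv_{i+1}\|<\|Df^Nv_i\|
\]
whenever $v_i\in E_i$ and $v_{i+1}\in E_{i+1}$ are unit vectors at the same point.
We call $f$ \emph{totally dominated} if every $E_i$ is a line bundle. This is the
strongest form of domination. It is open in the $C^1$ topology and it excludes
homoclinic tangencies of every index. A dominated splitting with three bundles is
\emph{strongly partially hyperbolic} if $E_1$ is uniformly expanded and $E_3$ is
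uniformly contracted.

This paper settles the following question: can a simply connected manifold carry
a totally dominated diffeomorphism?

In dimensions two and four, the Euler characteristic gives a negative answer. In
dimension three the tangent bundle presents no obstruction. Nevertheless, Burago
and Ivanov, continuing their work with Brin, proved that $S^3$ has no strongly
partially hyperbolic diffeomorphism \cite{BBI,BI}. Their argument uses uniform
expansion and contraction, and it leaves open whether three dominated line
bundles are already impossible on $S^3$. We show that they are possible. Indeed,
the theorem of Burago and Ivanov fails as soon as the two outer inequalities of
partial hyperbolicity are allowed to be non-strict.

\begin{thm}\label{thm:three}
There are a $C^\infty$ diffeomorphism $f$ of $S^3$, an invariant splitting
$TS^3=E_1\oplus E_2\oplus E_3$ into continuous line bundles, and a continuous
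Riemannian metric such that
\[
    \|Dfv_3\|<\|Dfv_2\|<\|Dfv_1\|
    \qandq
    \|Dfv_3\|\le1\le\|Dfv_1\|
\]
for all unit vectors $v_i\in E_i$ at a common point. The same holds on every
principal circle bundle over $S^2$.
\end{thm}

In higher dimensions, Gogolev, Ontaneda, and Rodriguez Hertz found strongly
partially hyperbolic diffeomorphisms on simply connected manifolds \cite{GORH}.
The center bundles of their examples have dimension at least four. As far as we
know, no dominated splitting with three bundles and a one-dimensional middle
bundle was previously available on any simply connected manifold.

\begin{thm}\label{thm:higher}
For every $n\ge1$, the manifold $S^3\times S^n$ has a totally dominated
$C^\infty$ diffeomorphism.
\end{thm}

A closed simply connected manifold of dimension two or four has positive Euler
characteristic, and so it has no line field. The two theorems therefore answer
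the question in all dimensions.

\begin{cor}\label{cor:dims}
There is a totally dominated diffeomorphism on a closed simply connected manifold
of dimension $d$ if and only if $d=3$ or $d\ge5$.
\end{cor}

By grouping consecutive lines, one obtains dominated splittings on these
manifolds with any prescribed list of ranks. Each of our examples is the time-one
map of a non-singular flow whose non-wandering set consists of finitely many
periodic orbits. In particular, it has zero entropy and its outer bundles are not
uniformly hyperbolic. We do not decide whether a simply connected manifold of
dimension at least five can carry a strongly partially hyperbolic diffeomorphism
with one-dimensional center. Corollary \ref{cor:dims} shows that domination alone
cannot rule this out.

\medskip

Two related structures are known to exist on every closed orientable 3-manifold:
triples of transverse foliations \cite{Har} and projectively Anosov flows
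\cite{Mit,ADN}. For the latter, domination is required only on the rank two
quotient of $TM$ by the flow direction, and this does not give a dominated
splitting of $TM$.

Our examples are skew products in which a shear lets directions of the base and
of the fiber exchange their places in the splitting. This mechanism is due to
Rodriguez Hertz, Rodriguez Hertz, and Ures \cite{RHRHU}, and Hammerlindl
\cite{Ham} extended it to bases of any dimension. In those papers the fiber is a
torus with Anosov dynamics. The idea of killing the fundamental group of a fiber
with an Euler class comes from \cite{GORH}. Here the fiber to be killed is a
circle on which the dynamics is isometric, and so the action of the base on
cohomology plays no role.

\medskip

Section \ref{sec:cocycles} recalls two general facts about linear cocycles.
Section \ref{sec:euler} shows how to change the Euler class of a circle bundle
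without losing domination, and Section \ref{sec:three} uses this to prove
Theorem \ref{thm:three}. Section \ref{sec:integrals} establishes the
non-vanishing of the integrals which measure the shear in higher dimensions.
Theorem \ref{thm:higher} is then proved in Section \ref{sec:higher}.

\section{Cocycles and splittings}\label{sec:cocycles}

Throughout, a \emph{cocycle} is a continuous flow $\Phi_t$ of linear
automorphisms of a vector bundle which covers a flow $z\mapsto z\cdot t$ on a
compact metric space $Z$. It is \emph{dominated of index $k$} if there are a
continuous invariant splitting $E\oplus F$, where $E$ has rank $k$, and a time
$T>0$ such that $\|\Phi_Tw\|<\|\Phi_Tv\|$ for all unit vectors $v\in E$ and
$w\in F$ in a common fiber. The same inequality then holds for all large $T$,
and the notion does not depend on the choice of continuous norm.

Dominated splittings of a given index are unique, and those of different indices
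are nested. Hence, a cocycle of rank $d$ is totally dominated exactly when it is
dominated of each index $1,\dots,d-1$. Domination is characterized by invariant
cone fields, which gives the following. For these facts, see
\cite[Appendix B]{BDV}.

\begin{lemma}\label{lemma:open}
Let $\Phi^\ep$, $\ep\ge0$, be cocycles on the same vector bundle, possibly
covering different flows. Suppose that $\Phi^0$ is totally dominated and that
$\Phi^\ep_1\to\Phi^0_1$ uniformly on unit vectors as $\ep\to0$. Then $\Phi^\ep$
is totally dominated for all small $\ep$.
\end{lemma}

We also use a theorem of Sacker and Sell \cite{SS}.

\begin{prop}\label{prop:ss}
Let $\Psi$ be a cocycle on a trivial vector bundle. Suppose that
\begin{enumerate}
    \item over every minimal set, $\Psi$ is uniformly hyperbolic with an
    unstable bundle of rank $k$, where $k$ is independent of the minimal set; and
    \item there is no non-zero vector $v$ with $\sup_{t\in\bbR}\|\Psi_tv\|<\infty$.
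\end{enumerate}
Then $\Psi$ is uniformly hyperbolic over all of $Z$, with an unstable bundle of
rank $k$.
\end{prop}

We will apply this to a rescaling
\begin{equation}\label{eq:rescale}
    \Psi_tv=\exp\Bigl(-\int_0^t g(z\cdot\tau)\,d\tau\Bigr)\Phi_tv
\end{equation}
of a cocycle $\Phi$, where $g:Z\to\bbR$ is continuous and $v$ lies in the fiber
over $z$. A hyperbolic splitting for $\Psi$ is a dominated splitting for $\Phi$.
A closely related way of extending a dominated splitting from the recurrent set,
one orbit at a time, is given in \cite[Section 3]{Ham}.

\section{Changing the Euler class}\label{sec:euler}

Let $W$ be a smooth vector field on a closed manifold $B$, with flow $\phi_t$,
and let $\omega:B\to\bbR$ be smooth. The vector field $(W,\omega)$ on
$B\times\bbR$ is invariant under translation in $\bbR$. The derivative of its
flow therefore descends to a cocycle on the bundle $TB\oplus\bbR$ over $B$. The
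orbits $(\zeta(t),s(t))$ of this cocycle satisfy
\[
    \zeta(t)=D\phi_t\,\zeta(0)\qandq \dot s=d\omega(\zeta).
\]
Call the pair $(W,\omega)$ \emph{totally dominated} if this cocycle is totally
dominated. Adding a constant to $\omega$ does not change the cocycle.

\begin{prop}\label{prop:twist}
Suppose $(W,\omega)$ is totally dominated and $\pi:M\to B$ is any principal circle
bundle. Then there is a smooth non-singular flow $\psi_t$ on $M$ which covers
$\phi_t$, commutes with the circle action, and has a totally dominated derivative.
\end{prop}

\begin{proof}
After adding a constant, assume $\omega>0$. Let $\Theta$ generate the circle
action. Choose a connection form $\alpha$, so that $\alpha(\Theta)=1$ and
$d\alpha=\pi^*\Omega$ for a 2-form $\Omega$ on $B$. For $K>0$, let $\psi_t$ be the
flow of
\[
    Y=W^h+K\,(\omega\circ\pi)\,\Theta,
\]
where $W^h$ is the horizontal lift of $W$. Identify $TM$ with
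$\pi^*(TB\oplus\bbR)$ by
\[
    u\mapsto(\zeta,s)=\bigl(D\pi(u),\,K^{-1}\alpha(u)\bigr).
\]
By Cartan's formula, the Lie derivative of $\alpha$ along $Y$ is
$\pi^*\bigl(K\,d\omega+\Omega(W,\cdot)\bigr)$. Thus $D\psi_t$ is the pullback of
the cocycle on $TB\oplus\bbR$ given by
\begin{equation}\label{eq:twisted}
    \zeta(t)=D\phi_t\,\zeta(0)
    \qandq
    \dot s=d\omega(\zeta)+K^{-1}\Omega(W,\zeta).
\end{equation}
As $K\to\infty$, this converges to the cocycle of the pair $(W,\omega)$. By
Lemma \ref{lemma:open}, it is totally dominated when $K$ is large.
\end{proof}

\section{Proof of Theorem \ref{thm:three}}\label{sec:three}

A diagonal linear flow with distinct rates induces a totally dominated flow on
the Hopf manifold $(\bbR^3\setminus0)/(\xi\sim2\xi)\cong S^2\times S^1$. We
transfer this elementary example to $S^3$ using Proposition \ref{prop:twist}.

\begin{notation}
For the rest of the paper, $b=(x,y,z)$ is a point of the unit sphere $S^2$, and
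\[
    A_t=\operatorname{diag}(e^t,1,e^{-t}),\qquad
    \phi_t(b)=\frac{A_tb}{\|A_tb\|},\qquad
    U(b)=x^2-z^2.
\]
The generator $X$ of $\phi_t$ is the gradient of $U/2$. It has six zeros, which we
call \emph{vertices}. In the affine chart centered at a vertex, the flow is linear
and diagonal. The rates are as follows:
\[
\begin{array}{lll}
    \text{sinks } (\pm1,0,0):   & -1 \text{ along } y, & -2 \text{ along } z;\\
    \text{saddles } (0,\pm1,0): & +1 \text{ along } x, & -1 \text{ along } z;\\
    \text{sources } (0,0,\pm1): & +2 \text{ along } x, & +1 \text{ along } y.
\end{array}
\]
\end{notation}

\begin{lemma}\label{lemma:hopf}
The pair $(X,U)$ is totally dominated.
\end{lemma}

\begin{proof}
The map $(b,\theta)\mapsto e^\theta b$ from $S^2\times\bbR$ to $\bbR^3\setminus0$
conjugates the flow of $(X,U)$ to $A_t$. Identify $T_bS^2\oplus\bbR$ with $\bbR^3$
by $(\zeta,s)\mapsto\zeta+sb$. The cocycle over $b$ then becomes $A_t/\|A_tb\|$,
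and the three coordinate axes form a dominated splitting.
\end{proof}

Let $M\to S^2$ be a principal circle bundle, for instance the Hopf fibration of
$S^3$. Proposition \ref{prop:twist} gives a flow $\psi_t$ on $M$ whose derivative
is the pullback of a totally dominated cocycle $\Phi$ on $TS^2\oplus\bbR$. By
\eqref{eq:twisted}, this cocycle has the form $\dot s=\gamma(\zeta)$ for a smooth
1-form $\gamma$ on $S^2$. Write its splitting as $E_1\oplus E_2\oplus E_3$.

\begin{lemma}\label{lemma:norms}
There is a continuous norm on $E_1$ which is non-decreasing along the orbits of
$\Phi$, and one on $E_3$ which is non-increasing.
\end{lemma}

\begin{proof}
Over a vertex, $\Phi$ is a linear flow with constant coefficients. Its rates are
$(0,-1,-2)$ at a sink, $(1,0,-1)$ at a saddle, and $(2,1,0)$ at a source. In
particular, $E_1=0\oplus\bbR$ over the sinks. On the union $\{x\ne0\}$ of their
basins, define
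\[
    \beta(\zeta,s)=s+\int_0^\infty\gamma(D\phi_t\zeta)\,dt.
\]
The integrand decays exponentially, locally uniformly in the base point. Hence,
$\beta$ is a continuous family of linear forms. It is constant along orbits of
$\Phi$, and its restriction to $E_1$ is non-zero in a neighborhood of the sinks.

Choose a smooth function $\chi:S^2\to[0,1]$ which is supported in that
neighborhood and equals one near the sinks. Given any smooth norm $\|\cdot\|$ on
$TS^2\oplus\bbR$, define a norm on $E_1$ by
\[
    N(v)=|\beta(v)|^{\chi}\,\|v\|^{1-\chi}.
\]
For non-zero $v\in E_1(b)$, the derivative
$r(b)=\frac{d}{dt}\big|_{t=0}\log N(\Phi_tv)$ exists and is continuous in $b$.
It vanishes near the sinks, equals 1 at the saddles, and equals 2 at the sources.
Thus $r\ge0$ on a neighborhood of the vertices. The function $XU$ is non-negative,
and it has a positive lower bound outside of that neighborhood. For $C$ large,
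$r+C\,XU\ge0$ everywhere, and $e^{CU}N$ is the desired norm on $E_1$. Reversing
time gives the norm on $E_3$.
\end{proof}

Choose any continuous norm on $E_2$, declare the three lines to be orthogonal,
and pull the resulting metric back to $M$. For all sufficiently large $T$, the
map $f=\psi_T$ satisfies both sets of inequalities in Theorem \ref{thm:three}.
This proves the theorem. Since $U$ increases strictly along non-constant orbits
of $\phi_t$, the non-wandering set of $\psi_t$ consists of the six fibers over
the vertices.

\section{Integrals along connecting orbits}\label{sec:integrals}

We first describe the construction in higher dimensions informally. Over the flow
$\phi_t$, we place a slow flow on a Hopf manifold of dimension $m\ge2$. At a
source, both directions of $S^2$ dominate the $m$ directions of the fiber. At a
sink, both are dominated by them. Along an orbit from a source to a sink, the two
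base directions must therefore pass through all $m$ fiber directions. A shear
achieves this provided that each pair of consecutive fiber directions detects the
whole tangent plane of $S^2$. This section constructs such a shear.

Fix $m\ge2$ and constants
\[
    c_1=0,\qquad 1\le c_2<c_3<\cdots<c_m<\tfrac65.
\]
Define functions on $S^2$ by
\[
    G=y^3+\tfrac13y^4+\tfrac12x^2y
    \qandq
    H_l=U+c_l\,G\qquad(1\le l\le m).
\]
Each $H_l$ equals $-1$ at the sources and $1$ at the sinks. Its values at the
saddles $(0,\pm1,0)$ are
\begin{equation}\label{eq:saddlevalues}
    \sigma_l^+=\tfrac43c_l\qandq\sigma_l^-=-\tfrac23c_l.
\end{equation}

The non-constant orbits of $\phi_t$ are of three types. Those in $\{x=0\}$ go from
a source to a saddle, and those in $\{z=0\}$ go from a saddle to a sink. We call
these eight orbits \emph{separatrices}. All others lie in
\[
    \mathcal C=\{xz\ne0\}
\]
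and go from a source to a sink.

Let $P$, $R$, and $Q$ be the vector fields on the sphere induced by the
homogeneous fields $x\,\partial_x$, $z\,\partial_z$, and $\sqrt{|xz|}\,\partial_y$,
where $Q$ is considered only on $\mathcal C$. All three are invariant under
$\phi_t$, and $X=P-R$. Their lengths satisfy
\begin{equation}\label{eq:lengths}
    \|P\|=|x|\sqrt{1-x^2},\qquad
    \|R\|=|z|\sqrt{1-z^2},\qquad
    \|Q\|\le\sqrt{|xz|}.
\end{equation}

\begin{lemma}\label{lemma:signs}
On $\mathcal C$, one has $PH_1>0$, $RH_m<0$, and $QG>0$.
\end{lemma}

\begin{proof}
We have $Px=x(1-x^2)$, $Py=-x^2y$, and $Pz=-x^2z$, with symmetric formulas for
$R$. These give $PH_1=2x^2(y^2+2z^2)$ and
\[
    RH_m=-z^2\Bigl[\,y^2\bigl(2+c_m(3y+\tfrac43y^2)\bigr)
        +x^2\bigl(4+\tfrac32c_my\bigr)\Bigr].
\]
Since $3y+\frac43y^2\ge-\frac53$ on $[-1,1]$ and $c_m<\frac65$, the coefficients
of $y^2$ and $x^2$ in the bracket are positive. Next, $Qx=-\sqrt{|xz|}\,xy$ and
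$Qy=\sqrt{|xz|}\,(1-y^2)$. Using $x^2\le1-y^2$,
\begin{align*}
    \frac{QG}{\sqrt{|xz|}}
    &=y^2\bigl(3+\tfrac43y\bigr)(1-y^2)+\tfrac12x^2(1-3y^2)\\
    &\ge\bigl(\tfrac53-\tfrac32\bigr)y^2(1-y^2)+\tfrac12x^2>0.\qedhere
\end{align*}
\end{proof}

For $0<\delta<\frac12$, let $\kappa$ be the diagonal $m\times m$ matrix with
entries $\kappa_l=\delta(m-l)/m$. It induces a flow on $S^{m-1}$ by
\begin{equation}\label{eq:eta}
    \dot\eta=\kappa\eta-\langle\kappa\eta,\eta\rangle\,\eta.
\end{equation}
Put $\lam_l(\eta)=\kappa_l-\langle\kappa\eta,\eta\rangle$. Along the orbit
$\eta(t)$ of a point $\eta$, define weights
\[
    w_l(t)=\exp\Bigl(-\int_0^t\lam_l(\eta(\tau))\,d\tau\Bigr).
\]
As $|\lam_l|<\delta$ and $\lam_l-\lam_{l+1}=\delta/m$, they satisfy
\begin{equation}\label{eq:weights}
    e^{-\delta|t|}\le\frac{w_l(\tau+t)}{w_l(\tau)}\le e^{\delta|t|}
    \qandq
    \frac{w_{l+1}(t)}{w_l(t)}=e^{\delta t/m}.
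\end{equation}
For $(b,\eta)\in S^2\times S^{m-1}$ and $\zeta\in T_bS^2$, consider
\[
    I_l(\zeta)=\int_{-\infty}^{\infty}w_l(t)\,dH_l(D\phi_t\zeta)\,dt.
\]
If $b\in\mathcal C$, or if $b$ is on a separatrix and $\zeta$ is tangent to it,
then $\|D\phi_t\zeta\|=O(e^{-|t|})$ and the integral converges. Moving
$(b,\eta,\zeta)$ along its orbit multiplies each $I_l$ by a positive constant.

\begin{prop}\label{prop:integrals}
If $\delta$ is sufficiently small, the following hold for all $\eta\in S^{m-1}$.
\begin{enumerate}
    \item If $b$ is on a separatrix, then $I_l(X)\ne0$ for $1\le l\le m$.
    \item If $b\in\mathcal C$, then $I_1(P)\ne0$ and $I_m(R)\ne0$.
    \item If $b\in\mathcal C$ and $1\le l<m$, then $I_l$ and $I_{l+1}$ are
    linearly independent forms on $T_bS^2$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), it is enough to consider one point on each separatrix. By
\eqref{eq:weights} and dominated convergence, $I_l(X)$ tends, uniformly in $\eta$
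as $\delta\to0$, to the total change of $H_l$ along the separatrix. This change is
$1+\sigma_l^\pm$ or $1-\sigma_l^\pm$, and it is non-zero by
\eqref{eq:saddlevalues}. Item (2) follows from Lemma \ref{lemma:signs}, because
$P$ and $R$ are invariant and the weights are positive.

Suppose (3) fails for a sequence $\delta_n\to0$ at points $(b_n,\eta_n)$. Passing
to a subsequence, assume $l$ is fixed. The functions $H_l$ are even in $x$ and in
$z$. After reflecting and moving along orbits, we may assume that $\phi_t(b_n)$ is
the unit vector in the direction of
\[
    (e^t,\,a_n,\,e^{-t})
\]
and that $a_n$ converges in $[-\infty,\infty]$. The index $n$ is suppressed on the
weights and the integrals.

First, suppose the limit is finite. By \eqref{eq:lengths}, the lengths of $X$ and
$Q$ at $\phi_t(b_n)$ are $O(e^{-|t|})$, uniformly in $n$. Dominated convergence
shows that $I_l(X)$ and $I_{l+1}(X)$ both tend to 2, that $I_l(Q)$ and
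$I_{l+1}(Q)$ converge, and that
\[
    I_{l+1}(Q)-I_l(Q)\to(c_{l+1}-c_l)\int_{-\infty}^\infty QG(\phi_t(b))\,dt,
\]
where $b=\lim b_n\in\mathcal C$. This limit is positive by
Lemma \ref{lemma:signs}. Hence, $I_l(X)I_{l+1}(Q)-I_l(Q)I_{l+1}(X)>0$ for large
$n$, a contradiction.

Now suppose $a_n\to\pm\infty$. Write $|a_n|=e^{T_n}$, and for $j\in\{l,l+1\}$ let
$\sigma_j=\sigma_j^\pm$ with the corresponding sign. From \eqref{eq:lengths}, for
large $n$,
\[
    \|P(\phi_t(b_n))\|\le2e^{-|t-T_n|}
    \qandq
    \|R(\phi_t(b_n))\|\le2e^{-|t+T_n|}.
\]
The curves $t\mapsto\phi_{t+T_n}(b_n)$ converge to a separatrix from the saddle
$(0,\pm1,0)$ to a sink, along which $P=X$. The curves $t\mapsto\phi_{t-T_n}(b_n)$
converge to a separatrix from a source to the same saddle, along which $R=-X$. By
\eqref{eq:weights} and dominated convergence,
\[
    \frac{I_j(P)}{w_j(T_n)}\to1-\sigma_j
    \qandq
    \frac{I_j(R)}{w_j(-T_n)}\to-(1+\sigma_j).
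\]
After taking a further subsequence,
\[
    \frac{w_l(T_n)\,w_{l+1}(-T_n)}{w_l(-T_n)\,w_{l+1}(T_n)}
    =e^{-2\delta_nT_n/m}
\]
converges to some $\rho\in[0,1]$. It follows that
\[
    0=\frac{I_l(P)I_{l+1}(R)-I_l(R)I_{l+1}(P)}{w_l(-T_n)\,w_{l+1}(T_n)}
    \to\Delta(\rho),
\]
where
\[
    \Delta(\rho)=(1+\sigma_l)(1-\sigma_{l+1})-\rho\,(1-\sigma_l)(1+\sigma_{l+1}).
\]
The function $\Delta$ is affine, with
\[
    \Delta(0)=(1+\sigma_l)(1-\sigma_{l+1})
    \qandq
    \Delta(1)=2(\sigma_l-\sigma_{l+1}).
\]
At the saddle $(0,1,0)$, we have $0\le\sigma_l<\sigma_{l+1}$ and
$\sigma_{l+1}>1$, so both values are negative. At the saddle $(0,-1,0)$, we have
$-1<\sigma_{l+1}<\sigma_l\le0$, so both are positive. In either case $\Delta$ has
no zero in $[0,1]$. This contradiction proves (3).
\end{proof}

\section{Total domination in higher dimensions}\label{sec:higher}

This section proves Theorem \ref{thm:higher}. Fix $m\ge2$ and a value of $\delta$
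given by Proposition \ref{prop:integrals}. Let $B=S^2\times S^{m-1}$, with the
product of the flows $\phi_t$ and \eqref{eq:eta}. The bundle $TS^2\oplus\bbR^m$
over $B$ is trivial. Define a cocycle $\Phi$ on it whose orbits $(\zeta(t),v(t))$
satisfy
\begin{equation}\label{eq:model}
    \zeta(t)=D\phi_t\,\zeta(0)
    \qandq
    \dot v_l=\lam_l(\eta)\,v_l+dH_l(\zeta)\qquad(1\le l\le m).
\end{equation}
We first show that $\Phi$ is totally dominated. We then realize a small
perturbation of it as the derivative of a flow.

\begin{prop}\label{prop:model}
The cocycle $\Phi$ is totally dominated.
\end{prop}

\begin{proof}
Fix $1\le k\le m+1$. Let $p$ be a vertex and let $i\in\{0,1,2\}$ be its unstable
dimension. Over $p\times S^{m-1}$, the system \eqref{eq:model} is triangular. List
its diagonal entries, which are functions of $\eta$, as
\[
    r_1>r_2>\cdots>r_{m+2}.
\]
The $i$ positive rates of $p$ come first. They are followed by
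$r_{i+l}=\lam_l$ for $1\le l\le m$, and then by the negative rates of $p$. All of
the gaps are bounded away from zero.

Choose a continuous function $g:B\to\bbR$ such that, for each vertex $p$,
\[
    g(b,\eta)=\tfrac12\bigl(r_k(\eta)+r_{k+1}(\eta)\bigr)
\]
when $b$ is near $p$. Let $\Psi$ be the rescaled cocycle \eqref{eq:rescale}. Over
$p\times S^{m-1}$, it is given by a triangular system with bounded coefficients
in which $k$ diagonal entries are uniformly positive and the rest are uniformly
negative. It is therefore hyperbolic there, with unstable rank $k$. Every minimal
set lies over a vertex, so the first hypothesis of Proposition \ref{prop:ss}
holds.

For the second hypothesis, let $(\zeta(t),v(t))$ be a solution of
\eqref{eq:model} over an orbit $(b(t),\eta(t))$ and suppose that
\begin{equation}\label{eq:bounded}
    \|\zeta(t)\|+\|v(t)\|\le C\exp\int_0^tg(b(\tau),\eta(\tau))\,d\tau
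    \qquad\text{for all }t\in\bbR.
\end{equation}
We must show that the solution is zero. This is already known if $b(t)$ is a
vertex. Assume then that $b(t)$ goes from a vertex of unstable dimension $i$ to
one of unstable dimension $j<i$.

If $j+l\le k$, then $\lam_l-g$ is uniformly positive for large positive $t$. If
$i+l>k$, then it is uniformly negative for large negative $t$. Therefore
\eqref{eq:bounded} gives
\begin{equation}\label{eq:limits}
    \lim_{t\to+\infty}w_lv_l=0\ \text{ if } l\le k-j,
    \qandq
    \lim_{t\to-\infty}w_lv_l=0\ \text{ if } l>k-i.
\end{equation}
The bound also restricts $\zeta=\zeta(0)$, as one sees in the linear charts at the
vertices.
\begin{itemize}
    \item[(a)] Near a saddle, $g$ takes values in a compact subset of $(-1,1)$.
    Hence, if $b(t)$ is a separatrix, then $\zeta$ is a multiple of $X$.
    \item[(b)] If $i=2$ and $k=1$, then $g=\frac32$ near the source. Hence, $\zeta$
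    points along the $x$-axis in the chart of that source.
    \item[(c)] If $j=0$ and $k=m+1$, then $g=-\frac32$ near the sink. Hence, $\zeta$
    points along the $z$-axis in the chart of that sink.
\end{itemize}
By (a), the integrals $I_l(\zeta)$ are defined in all cases. Equation
\eqref{eq:model} says that $\frac{d}{dt}(w_lv_l)=w_l\,dH_l(\zeta(t))$, and so
\eqref{eq:limits} implies
\begin{equation}\label{eq:window}
    I_l(\zeta)=0\qquad\text{whenever } k-i<l\le k-j \text{ and } 1\le l\le m.
\end{equation}
We now check that $\zeta=0$ for each type of orbit.

\emph{From a source to a saddle.} Here $(i,j)=(2,1)$ and the orbit lies in
$\{x=0\}$. If $k=1$, the lines in (a) and (b) are transverse. If $k\ge2$, then
\eqref{eq:window} gives $I_{k-1}(\zeta)=0$, and we apply (a) and item (1) of
Proposition \ref{prop:integrals}.

\emph{From a saddle to a sink.} Here $(i,j)=(1,0)$ and the orbit lies in
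$\{z=0\}$. If $k=m+1$, the lines in (a) and (c) are transverse. If $k\le m$, then
$I_k(\zeta)=0$, and again (a) and item (1) apply.

\emph{From a source to a sink.} Here $(i,j)=(2,0)$ and the orbit lies in
$\mathcal C$. If $k=1$, then $\zeta$ is a multiple of $P$ by (b), and
$I_1(\zeta)=0$. If $k=m+1$, then $\zeta$ is a multiple of $R$ by (c), and
$I_m(\zeta)=0$. Item (2) covers both cases. For all other $k$, we have
$I_{k-1}(\zeta)=I_k(\zeta)=0$ and item (3) applies.

Since $\zeta=0$, each function $w_lv_l$ is constant. As $i>j$, every $l$ satisfies
at least one of the two conditions in \eqref{eq:limits}, and so $v=0$.
Proposition \ref{prop:ss} now shows that $\Psi$ is hyperbolic. Thus $\Phi$ is
dominated of index $k$.
\end{proof}

\begin{prop}\label{prop:realize}
There is a totally dominated pair $(W,\omega)$ on $S^2\times S^{m-1}$ such that
the chain recurrent set of $W$ is finite.
\end{prop}

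\begin{proof}
Write $H=(H_1,\dots,H_m)$. For $\ep>0$, consider the flow on
$S^2\times(\bbR^m\setminus0)$ given by
\[
    \dot b=X(b),\qquad \dot\xi=\kappa\xi+\ep\,\|\xi\|\,H(b).
\]
In polar coordinates $\xi=e^\theta\eta$, the second equation reads
\[
    \dot\theta=\omega(b,\eta):=\langle\kappa\eta+\ep H(b),\eta\rangle,
    \qquad
    \dot\eta=\kappa\eta+\ep H(b)-\omega(b,\eta)\,\eta.
\]
The equations for $b$ and $\eta$ define a vector field $W$ on $B$, and the flow is
that of $(W,\omega)$ on $B\times\bbR$.

To a tangent vector $(b',\xi')$ at $(b,\xi)$, associate $\zeta=\ep b'$ and
$v=\xi'/\|\xi\|$. This is invariant under scaling of $\xi$, and so it identifies
$TB\oplus\bbR$ with $TS^2\oplus\bbR^m$. Linearizing the flow, we find that the
cocycle of the pair $(W,\omega)$ is given by $\zeta(t)=D\phi_t\,\zeta(0)$ and
\[
    \dot v=\kappa v-\langle\kappa\eta,\eta\rangle\,v+dH(\zeta)
    +\ep\bigl(\langle\eta,v\rangle H-\langle\eta,H\rangle v\bigr).
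\]
As $\ep\to0$, this system and its base flow converge to \eqref{eq:model} and the
product flow on $B$. By Proposition \ref{prop:model} and Lemma \ref{lemma:open},
the pair is totally dominated for small $\ep$.

The chain recurrent set of $W$ lies over the six vertices. It is therefore the
union of the chain recurrent sets of the six flows on $S^{m-1}$ over these points.
Each of these flows is $C^1$-close to \eqref{eq:eta}, which is the gradient flow
of a Morse function. For small $\ep$, its chain recurrent set consists of the
continuations of the $2m$ critical points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
Take $m=n+1$. The Hopf fibration on the first factor makes $S^3\times S^n$ a
principal circle bundle over $S^2\times S^n$. Apply Proposition \ref{prop:twist}
to this bundle and to the pair given by Proposition \ref{prop:realize}. The
time-one map of the resulting flow is totally dominated. The non-wandering set of
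the flow is a finite union of fibers, each of which is a periodic orbit.
\end{proof}

\end{document}
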